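\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{remarkstar}{Remark}
\newtheorem*{definitionstar}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}

\title{Smallest Maximal 3-wise Intersecting Families: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Kleitman asked how small a maximal $k$-wise intersecting family of subsets of an $n$-element set can be. For $k=3$ and large $n$, Balogh, Chen, Hendrey, Lund, Luo, Tompkins and Tran showed that the minimum is $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-3$, and that the extremal family is unique up to isomorphism. We give a short, self-contained proof of their theorem. It uses only counting and the Cauchy--Schwarz and AM--GM inequalities, treats even and odd $n$ together, and is valid for all $n\ge 100$.
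\end{abstract}

\section{Introduction}

Since the work of Erd\H{o}s, Ko and Rado~\cite{EKR}, much of extremal set theory has been concerned with how large a family with a given intersection property can be. The corresponding saturation problem, in the spirit of Erd\H{o}s, Hajnal and Moon~\cite{EHM}, asks how small such a family can be if it cannot be extended.

Write $[n]=\{1,\dots,n\}$, let $2^S$ be the power set of $S$, and put $A^c=[n]\sm A$ and $\bar{\mF}=\{F^c: F\in\mF\}$. A family $\mF\subseteq 2^{[n]}$ is \emph{$k$-wise intersecting} if any $k$ of its members, not necessarily distinct, have a common element. It is \emph{maximal} if no larger family on $[n]$ containing it has this property. The problem of finding the smallest maximal $k$-wise intersecting family was posed by Erd\H{o}s and Kleitman~\cite{EK}. For each fixed $k$, Janzer~\cite{Janzer} gave a construction of the optimal order $2^{n/(k-1)}$. For $k=3$ and large $n$, the exact answer was found by Balogh, Chen, Hendrey, Lund, Luo, Tompkins and Tran~\cite{BCHLLTT}.

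To describe it, take a partition $[n]=S\cup T$ whose parts differ in size by at most one. The sets that properly contain $S$ or properly contain $T$ form a \emph{balanced pair of linked cubes}. This family has $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-3$ members. We give a new proof of the main theorem of~\cite{BCHLLTT}, with an explicit range of $n$.

\begin{theorem}\label{thm:main}
For $n\ge 100$, the maximal $3$-wise intersecting families on $[n]$ of minimum size are exactly the balanced pairs of linked cubes.
\end{theorem}

\begin{remarkstar}
The paper~\cite{BCHLLTT} combines the solution for even $n$ by Hendrey, Lund, Tompkins and Tran with the solution for odd $n$ by Balogh, Chen and Luo. It first shows that a nearly minimum family differs from a balanced pair of linked cubes in a vanishing proportion of its members. For even $n$ this uses the method of Alon and Frankl~\cite{AF}, a stability theorem for graphs with few cliques, and entropy. For odd $n$ it uses the even case, a theorem of Ellis and Sudakov~\cite{ES} that makes disjointness graphs nearly bipartite, and a long structural analysis based on their method.
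\end{remarkstar}

We replace all of these steps by the following rough statement, which has a direct proof. The constant $2.13$ is chosen to exceed $3/\sqrt2=2.121\ldots$, so that the hypothesis covers minimum families for both parities of $n$.

\begin{theorem}\label{thm:partition}
Let $n\ge100$, and let $\mF$ be a maximal $3$-wise intersecting family on $[n]$ with $|\mF|\le 2.13\cdot 2^{n/2}$. Then there is a partition $[n]=S\cup T$ such that
\[
|\bar{\mF}\cap 2^S|\cdot|\bar{\mF}\cap 2^T|\ge 0.7\cdot 2^n .
\]
\end{theorem}

\paragraph{Organization and notation:}
Section~\ref{sec:partition} contains the proof of Theorem~\ref{thm:partition}. In Section~\ref{sec:main} a single count turns it into Theorem~\ref{thm:main}. Section~\ref{sec:stability} notes that the stability theorem of~\cite{BCHLLTT} follows as well. No result from the references is used in the proofs. Throughout, $n$ and $\mF$ are as in Theorem~\ref{thm:partition}, and
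\[
\mH=\bar{\mF},\qquad N=|\mH|\le 2.13\cdot 2^{n/2}.
\]

\section{Proof of Theorem~\ref{thm:partition}}\label{sec:partition}

\subsection{Proof Overview}

As in~\cite{BCHLLTT}, we begin by expressing maximality in terms of disjoint unions.

\begin{definitionstar}
A \emph{splitting} of a set $Z\subseteq[n]$ is an unordered pair $\{X,Y\}$ of disjoint, possibly empty, members of $\mH$ with $X\cup Y=Z$.
\end{definitionstar}

\begin{lemma}\label{lem:split}
The family $\mH$ contains $\es$ and is closed under taking subsets. A set $Z\subseteq[n]$ has no splitting if and only if $Z^c\in\mH$.
\end{lemma}

\begin{proof}
No three members of $\mH$ cover $[n]$, and $\mH$ is maximal with this property. Adding $\es$ or a subset of a member preserves the property, which gives the first assertion. If $Z^c\in\mH$, then a splitting of $Z$ would give three members covering $[n]$. If $Z^c\notin\mH$, then by maximality $Z\subseteq X\cup Y$ for some $X,Y\in\mH$, and $\{Z\cap X,\,Z\sm X\}$ is a splitting of $Z$.
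\end{proof}

The proof of Theorem~\ref{thm:partition} has two steps. The first shows that $\mH$ is too small for many sets to split in more than one way.

\begin{lemma}\label{lem:unique}
All but at most $0.14\cdot 2^n$ subsets of $[n]$ have exactly one splitting.
\end{lemma}

The second step is the main idea. If $Z$ and $W$ each have a unique splitting and $Z\cup W$ has a splitting, then the two unique splittings are restrictions of the same one, so they agree on $Z\cap W$. Almost all unions $Z\cup W$ have a splitting. Hence the splittings of two typical sets that cover $[n]$ determine those of most other sets, and this produces the partition. Such passages from local to global consistency are familiar from agreement testing; see, for example,~\cite{DFH}. Restricting a decomposition of a larger set to a typical subset is also used in the proof of~\cite[Lemma~1.2]{Janzer}.

Each step has one error term, and the same estimate controls both. By Cauchy--Schwarz, $\sum_{H\in\mH}x^{n-|H|}\le\sqrt{N(1+x^2)^n}$ for every $x>0$. Since $n\ge 100$, we have
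\[
N\,(10/16)^n\le 2.13\,(25/32)^{n/2}\le 2.13\,(25/32)^{50}<310^{-2}.
\]
Taking $x=2$ and $x=3$ therefore gives
\begin{equation}\label{eq:errors}
\sum_{H\in\mH}2^{n-|H|}\le\frac{2^{3n/2}}{310}
\qquad\text{and}\qquad
\sum_{H\in\mH}3^{n-|H|}\le\frac{4^{n}}{310}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:unique}}

We use the standard degree-counting proof of Mantel's theorem. The idea of bounding the number of disjoint pairs through the scarcity of disjoint triples goes back to Alon and Frankl~\cite{AF}. Here we keep at most two pairs with any given union, which makes the triples easy to count.

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
By Lemma~\ref{lem:split}, exactly $N$ sets have no splitting. Let $u$ be the number of sets with at least two. Define a graph $G$ on $\mH$ as follows: for each non-empty set $Z$, take two of its splittings as edges if it has at least two, and take its only splitting if it has exactly one. Then $G$ has $e=2^n-N-1+u$ edges. We show that $e\le1.138\cdot2^n$, and for this we may assume that $e\ge2^n$.

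For an edge $XY$, the degree sum $d(X)+d(Y)$ is at most $N$ plus the number of common neighbors of $X$ and $Y$. A common neighbor is disjoint from $X\cup Y$. A given $H\in\mH$ is disjoint from $2^{n-|H|}$ sets, and each of these is the union of the ends of at most two edges. Hence, by Cauchy--Schwarz,
\[
\frac{4e^2}{N}\le\sum_{X\in\mH}d(X)^2=\sum_{XY\in E(G)}\bigl(d(X)+d(Y)\bigr)\le eN+2\sum_{H\in\mH}2^{n-|H|}.
\]
Multiplying by $N/(4e)$ and using~\eqref{eq:errors} and $e\ge2^n$, we get
\[
e\le\Bigl(\frac{2.13^2}{4}+\frac{2.13}{620}\Bigr)2^n\le1.138\cdot2^n.
\]
So the number of exceptional sets is $u+N=e-2^n+2N+1\le0.14\cdot2^n$.
\end{proof}

\subsection{Gluing the Splittings}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
We use the element $n$ to tell the two parts of a splitting apart. Let $\Omega$ be the family of the $2^{n-1}$ subsets of $[n]$ containing $n$, and let $\mU$ consist of the sets in $\Omega$ with exactly one splitting. By Lemma~\ref{lem:unique}, $|\Omega\sm\mU|\le0.14\cdot2^n$. For $Z\in\mU$, let $\sigma(Z)$ be the part of its splitting that contains $n$.

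Say that $Z,W\in\Omega$ \emph{conflict} if $Z\cup W$ has no splitting. Suppose that $Z,W\in\mU$ do not conflict, and let $\{X,Y\}$ be a splitting of $Z\cup W$ with $n\in X$. As $\mH$ is closed under taking subsets, $\{X\cap Z,\,Y\cap Z\}$ is a splitting of $Z$, so $\sigma(Z)=X\cap Z$. Likewise $\sigma(W)=X\cap W$. Thus
\begin{equation}\label{eq:agree}
\sigma(Z)\cap W=Z\cap\sigma(W)\qquad\text{whenever $Z,W\in\mU$ do not conflict.}
\end{equation}

If $Z$ and $W$ conflict, then $H=(Z\cup W)^c$ belongs to $\mH$. Each $H$ arises from at most $3^{n-1-|H|}$ ordered pairs in $\Omega$, since every element of $[n-1]\sm H$ lies in $Z$ only, in $W$ only, or in both. By~\eqref{eq:errors}, there are at most $4^n/930$ ordered conflicting pairs.

Now partition $\Omega$ into the $2^{n-2}$ pairs $\{W_1,W_2\}$ with $W_1\cup W_2=[n]$ and $W_1\cap W_2=\{n\}$. At least $(0.25-0.14)2^n=0.11\cdot2^n$ of these pairs lie inside $\mU$. By averaging, we can fix one of them for which the number of $Z\in\Omega$ conflicting with $W_1$ or $W_2$ is at most
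\[
\frac{4^n/930}{0.11\cdot2^n}<0.01\cdot2^n.
\]
Put $S=\sigma(W_1)\cup\sigma(W_2)$ and $T=S^c$. At least $(0.5-0.14-0.01)2^n=0.35\cdot2^n$ sets $Z\in\mU$ conflict with neither $W_1$ nor $W_2$. For each of them, \eqref{eq:agree} gives
\[
\sigma(Z)=\bigl(\sigma(Z)\cap W_1\bigr)\cup\bigl(\sigma(Z)\cap W_2\bigr)=Z\cap S.
\]
So each such $Z$ is the union of a member of $\mH\cap2^S$ containing $n$ and a member of $\mH\cap2^T$. Since $\mH\cap2^S$ is closed under taking subsets, at most half of its members contain $n$. Therefore $\frac12|\mH\cap2^S|\,|\mH\cap2^T|\ge0.35\cdot2^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We compare the sets missing from the two cubes with the sets lying outside them. This is a version of the perturbation argument of~\cite[Section~3]{BCHLLTT}; an argument of the same kind appears in~\cite{ES}. We count precisely enough that the rough information in Theorem~\ref{thm:partition} suffices.

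Let $S$ and $T$ be given by Theorem~\ref{thm:partition}, and put $a=|\mH\cap2^S|$ and $b=|\mH\cap2^T|$. By symmetry, assume that $a\le b$. From $ab\ge0.7\cdot2^n$ and $b\le2^{|T|}$ we get $a>2^{|S|-1}$. Hence $\mH$ contains both $X$ and $S\sm X$ for some $X\subseteq S$. So $S$ has a splitting, and $T\notin\mH$ by Lemma~\ref{lem:split}. In the same way $S\notin\mH$. In particular, $S$ and $T$ are non-empty.

Call a set \emph{crossing} if it meets both $S$ and $T$, and let
\[
\mP=\{X: X\subsetneq S\ \text{ or }\ X\subsetneq T\},\qquad m=|\mP\sm\mH|,\qquad c=|\mH\sm\mP|.
\]
As $S,T\notin\mH$, the family $\mH\sm\mP$ consists exactly of the crossing members of $\mH$. Thus
\[
N=a+b-1+c=|\mP|-m+c.
\]

\begin{claim}\label{clm:count}
We have $m(a-1)\le c+\binom c2+cm$.
\end{claim}

\begin{proof}
Consider the sets $Z=M\cup Y$, where $M\in\mP\sm\mH$ lies in one of $S,T$, and $Y$ is a non-empty member of $\mH$ lying in the other. We can recover $M$ from $Z$, since it is the only one of $Z\cap S$ and $Z\cap T$ that is not in $\mH$. So there are at least $m(a-1)$ such sets $Z$. As $M$ and $Y$ are proper subsets of their respective parts, $Z^c$ is crossing. Each $Z$ falls into one of three cases.

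(1) \emph{$Z$ has no splitting.} Then $Z^c$ is a crossing member of $\mH$. There are at most $c$ such sets $Z$.

(2) \emph{$Z$ has a splitting into two crossing sets.} There are at most $\binom c2$ such sets $Z$.

(3) \emph{$Z$ has a splitting $\{B,C\}$ in which $C$ is not crossing.} Say $C\subseteq S$; the other case is symmetric. Then $Z\cap T\subseteq B$, so $Z\cap T\in\mH$. It follows that $Y=Z\cap T$, $M=Z\cap S$ and $Z=B\cup M$. The set $B$ meets $T$ because it contains $Y$. It also meets $S$, since otherwise $M=C\in\mH$. So $Z$ is the union of a member of $\mH\sm\mP$ and a member of $\mP\sm\mH$. There are at most $cm$ such sets $Z$.
\end{proof}

\begin{claim}\label{clm:few}
We have $c+1\le\frac58(a-1)$.
\end{claim}

\begin{proof}
Otherwise, by the AM--GM inequality,
\[
N+3=a+b+c+2>\tfrac{13}{8}a+b\ge\sqrt{6.5\,ab}\ge\sqrt{4.55\cdot2^n}>2.133\cdot2^{n/2},
\]
which contradicts $N\le2.13\cdot2^{n/2}$.
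\end{proof}

Claims~\ref{clm:count} and~\ref{clm:few} give $a>1$ and
\[
m(a-1)\le(c+1)\Bigl(m+\frac c2\Bigr)\le\frac58(a-1)\Bigl(m+\frac c2\Bigr).
\]
Hence $m\le5c/6$, and so
\begin{equation}\label{eq:final}
N-|\mP|=c-m\ge\frac{c+m}{11}=\frac{|\mH\,\triangle\,\mP|}{11}.
\end{equation}
In particular, $2^{|S|}+2^{|T|}-3=|\mP|\le2.13\cdot2^{n/2}$. If $|S|$ and $|T|$ differed by at least two, the left side would be at least $2.5\cdot2^{n/2}-3$, which is too large. Therefore $\bar{\mP}$ is a balanced pair of linked cubes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check the construction. Let $[n]=S\cup T$ be any balanced partition, and define $\mP$ as above. Given three members of $\mP$, one of $S,T$ meets at most one of them and so is not covered. Thus $\bar{\mP}$ is $3$-wise intersecting. A set $A\notin\mP$ is either crossing or equal to $S$ or $T$. In either case $A^c$ is a union of two members of $\mP$, because $|S|,|T|\ge2$. So $\bar{\mP}$ is maximal. Its size is
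\[
2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-3<\tfrac{3}{\sqrt2}\,2^{n/2}<2.13\cdot2^{n/2}.
\]
Consequently, a maximal $3$-wise intersecting family $\mF$ of minimum size satisfies the hypothesis of Theorem~\ref{thm:partition}, and \eqref{eq:final} holds for some balanced pair of linked cubes $\bar{\mP}$. By minimality $N\le|\mP|$, so \eqref{eq:final} forces $\mH=\mP$, that is, $\mF=\bar{\mP}$. All balanced pairs of linked cubes have the same size, so they all attain the minimum.
\end{proof}

\section{Stability}\label{sec:stability}

Minimality was not used in deriving~\eqref{eq:final}, so we have also proved the following.

\begin{proposition}\label{prop:stability}
Let $n\ge100$, and let $\mF$ be a maximal $3$-wise intersecting family on $[n]$ with $|\mF|\le2.13\cdot2^{n/2}$. Then some balanced pair of linked cubes $\mF_0$ satisfies
\[
|\mF\,\triangle\,\mF_0|\le11\bigl(|\mF|-|\mF_0|\bigr).
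\]
\end{proposition}

If $0<\delta\le0.004$ and $|\mF|\le(1+\delta)(2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil})$, then Proposition~\ref{prop:stability} applies and gives $|\mF\,\triangle\,\mF_0|\le33(\delta\,2^{\lfloor n/2\rfloor}+1)$. This recovers the stability result~\cite[Theorem~1.2]{BCHLLTT}, with linear dependence on $\delta$.

\end{document}
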